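\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\step}[2]{\smallskip\noindent\textit{\textbf{Step #1} (#2).}}

\title[Optimal decay for an electroconvection model]{Optimal Decay and Asymptotic Profiles for an Electroconvection Model in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a surface charge density that diffuses by the square root of the Laplacian and is coupled to a two dimensional Navier-Stokes fluid. For every weak solution with data in $L^1\cap L^2$, we prove that the charge density and the velocity differ from their linear evolutions by $O(t^{-2})$ and $O(t^{-1})$ in $L^2(\R^2)$, and we identify the leading term of each difference. Both terms are nonzero for an open dense set of data. The known rates, due to Abdo and Ignatova, were $t^{-7/4}$ and $t^{-3/4}$, for more regular and more localized data. We also find the optimal decay exponents of the derivatives of every order. Beyond order four, the exponent for the charge density is smaller than the linear one.
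\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the electroconvection system
\begin{gather}
\pa_t q+u\cdot\na q+\La q=0, \label{eq:q}\\
\pa_t u+u\cdot\na u+\na p-\Delta u=-qRq, \label{eq:u}\\
\na\cdot u=0 \label{eq:div}
\end{gather}
in $\R^2$. The unknowns are a surface charge density $q$, a velocity $u$ and a pressure $p$, and we write $\La=(-\Delta)^{1/2}$ and $R=\na\La^{-1}$. The initial data
\begin{equation}\label{eq:data}
q(\cdot,0)=q_0,\qquad u(\cdot,0)=u_0,\qquad \na\cdot u_0=0,
\end{equation}
belong to $L^1\cap L^2$ and may be of any size. The system models a charged fluid confined to a thin film. Constantin, Elgindi, Ignatova and Vicol \cite{CEIV} proved global regularity in bounded domains. The long time dynamics were studied on the torus in \cite{AI1}, in bounded domains in \cite{AI2}, and with a magnetic field in \cite{AGL}.

The closest earlier work is that of Abdo and Ignatova \cite{AI}, who treated the whole plane by Schonbek's Fourier splitting method \cite{S}. For $q_0\in L^1\cap L^4$ and $u_0\in L^1\cap H^1$ they showed that $\|q\|_{L^2}=O(t^{-1})$ and $\|u\|_{L^2}=O(t^{-1/2})$, and for smoother data they obtained the same rates for the first and second derivatives. They then compared the solution with
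\[
Q(t)=e^{-t\La}q_0,\qquad U(t)=e^{t\Delta}u_0,
\]
as had been done for the Navier-Stokes equations in \cite{W} and for SQG in \cite{CW}. Assuming that $q_0,u_0\in H^1\cap W^{1,1}$, that $|x|q_0\in L^2$, and that $|\xi|\widehat{q_0}$ and $|\xi|\widehat{u_0}$ are integrable, they proved
\begin{equation}\label{eq:old}
\|q-Q\|_{L^2}=O(t^{-7/4}),\qquad \|u-U\|_{L^2}=O(t^{-3/4}).
\end{equation}
We are not aware of a later improvement of these bounds.

Our main result is Theorem~\ref{thm:main} of Section~\ref{s3}. Assuming only that the data are in $L^1\cap L^2$, it gives
\[
\|q-Q\|_{L^2}=O(t^{-2}),\qquad \|u-U\|_{L^2}=O(t^{-1})
\]
for every weak solution. More precisely, if $P_t$ and $G_t$ are the Poisson and heat kernels and $\PP$ is the Leray projector, then
\[
\|q-Q+b\cdot\na P_t\|_{L^2}=o(t^{-2}),\qquad \|u-U+\PP(A\na G_t)\|_{L^2}=o(t^{-1}).
\]
The vector $b$ is the space-time integral of the current $uq$. The matrix $A$ is the space-time integral of the traceless part of the convective and electric stresses. By Theorem~\ref{thm:generic}, both are nonzero for an open dense set of data, which includes Schwartz data. The new rates are therefore optimal, even under the hypotheses of \cite{AI}.

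We also determine the decay of all derivatives. By Theorems~\ref{thm:deriv} and \ref{thm:main}, for every integer $k\ge0$,
\begin{align*}
\|\La^kq\|_{L^2}&=O\big(t^{-\min\{1+k,\,3+k/2\}}\big), & \|\La^ku\|_{L^2}&=o\big(t^{-1/2-k/2}\big),\\
\|\La^k(q-Q)\|_{L^2}&=O\big(t^{-\min\{2+k,\,3+k/2\}}\big), & \|\La^k(u-U)\|_{L^2}&=O\big(t^{-1-k/2}\big).
\end{align*}
In particular $\na q$ decays at the linear rate $t^{-2}$, which closes a gap pointed out in \cite{AI}. None of these exponents can be increased in our class of data. The exponent $3+k/2$ appears because the charge spreads over distances of order $t$, while the velocity that stirs it varies over distances of order $\sqrt t$. As a result, derivatives of $q$ of order five or more can decay more slowly than those of $Q$ (Theorem~\ref{thm:slow}).

Profiles of the above form are classical for convection-diffusion equations \cite{Z} and for the Navier-Stokes equations \cite{Ca,FM,MS}; see \cite{FN} for a recent version without spatial decay assumptions and \cite{BPZ} for genericity of decay rates. We extract them from Duhamel's formula in the usual way. The difficulty is to write the nonlinear terms as divergences of fluxes that are integrable in space and time. Under the decay rates of \cite{AI}, the convective and the electric stress both miss this property by a logarithm.

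For the convective stress, we use the fact that an integrable divergence-free field in the plane belongs to $\dot H^{-1}$. Propagating this norm, in the spirit of \cite{GW}, shows that $u$ is square integrable in space and time. For the force, we use the Irving-Kirkwood form of the stress of a pair interaction \cite{IK}, which replaces the moment estimate of \cite{AI}. If the total charge is not zero, the $L^1$ norm of this stress is really of order $t^{-1}$. However, a radial charge exerts on itself a force that is a gradient. Related cancellations for radial profiles are used for SQG, with weighted data, in \cite{Y}. We write $Q$ as a superposition of Poisson kernels and, for each pair of kernels, subtract the self-interaction from the time at which they overlap. The remainder has a space-time $L^1$ norm bounded independently of the distance between the kernels (Lemma~\ref{lem:ren}). This is why no moment of $q_0$ is needed.

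Section~\ref{s2} contains the decay estimates for the solution and its derivatives. In Section~\ref{s3} we find the profiles of $q-Q$ and $u-U$, and in Section~\ref{s4} we prove optimality. The Appendix provides the smoothing and stability properties of weak solutions used along the way.

\section{Decay of Solutions and of Their Derivatives}\label{s2}

In this section we show that $u$ is square integrable in space and time, we bound $q-Q$, and we estimate derivatives of all orders.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\widehat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$. Matrices carry the Frobenius norm. The kernels $P_t$ and $G_t$ are defined by $\widehat{P_t}=e^{-t|\xi|}$ and $\widehat{G_t}=e^{-t|\xi|^2}$, so that
\begin{equation}\label{eq:poisson}
P_t(x)=\frac{t}{2\pi(t^2+|x|^2)^{3/2}},\qquad \La^{-1}P_t(x)=\frac1{2\pi(t^2+|x|^2)^{1/2}}.
\end{equation}
Let $X$ be the space of pairs $(q_0,u_0)$ in $L^1\cap L^2$ with $\na\cdot u_0=0$, with norm
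\[
N=\|q_0\|_1+\|q_0\|_2+\|u_0\|_1+\|u_0\|_2 .
\]
By a \emph{solution} we mean a global weak solution of \eqref{eq:q}--\eqref{eq:data} with data in $X$, that is, a distributional solution such that
\[
q\in L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2}),\qquad u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)
\]
for all $T>0$. Such solutions exist \cite[Appendix]{AI}. By Proposition~\ref{prop:reg} below, each of them is continuous in $L^2$, is smooth for $t>0$, and obeys $\|q(t)\|_1\le\|q_0\|_1$. This justifies the computations that follow. We set
\[
\zeta=q-Q,\qquad v=u-U,\qquad M=\int q_0\,dx .
\]
The letter $\Gamma$ denotes any quantity of the form $C(N)N$, where $C(\cdot)$ is a nondecreasing function independent of the solution. It may change from line to line; in particular $\Gamma^2$ may be replaced by $\Gamma$. The symbols $O$ and $o$ refer to $t\to\infty$ and may depend on the solution.

We first put the electric force in divergence form.

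\begin{lem}\label{lem:stress}
For $f,g\in L^{4/3}\cap L^2$ let
\[
\sigma(f,g)(x)=\frac1{4\pi}\int_0^1\!\int_{\R^2}\frac{h\otimes h}{|h|^3}\,f(x+(1-\lambda)h)\,g(x-\lambda h)\,dh\,d\lambda .
\]
Then $\sigma$ is bilinear and symmetric in $(f,g)$, $\na\cdot\sigma(f,g)=\frac12(fRg+gRf)$, and
\begin{equation}\label{eq:stress}
\|\sigma(f,g)\|_1\le\frac1{4\pi}\iint\frac{|f(x)||g(y)|}{|x-y|}\,dx\,dy\le C\|f\|_{4/3}\|g\|_{4/3}.
\end{equation}
\end{lem}

\begin{proof}
The substitution $(h,\lambda)\mapsto(-h,1-\lambda)$ gives the symmetry. The bound \eqref{eq:stress} follows from Fubini's theorem and the Hardy-Littlewood-Sobolev inequality. By density it suffices to compute the divergence for $f,g\in C_c^\infty$. The kernel of $R$ is $-h/(2\pi|h|^3)$, so for a test vector field $\phi$,
\[
\frac12\int(fRg+gRf)\cdot\phi\,dx=-\frac1{4\pi}\iint f(y+h)g(y)\,\frac{h\cdot(\phi(y+h)-\phi(y))}{|h|^3}\,dh\,dy .
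\]
We insert $\phi(y+h)-\phi(y)=\int_0^1(h\cdot\na)\phi(y+\lambda h)\,d\lambda$ and put $x=y+\lambda h$. The right side becomes $-\int\sigma(f,g):\na\phi\,dx$.
\end{proof}

\begin{thm}\label{thm:L2}
Every solution satisfies
\begin{gather}
\|q(t)\|_2\le\frac{\Gamma}{1+t},\qquad \|u(t)\|_2\le\frac{\Gamma}{(1+t)^{1/2}},\qquad \int_0^\infty\|u\|_2^2\,ds\le\Gamma^2,\label{eq:L2}\\
\|q(t)-Q(t)\|_2\le\frac{\Gamma}{(1+t)^2}\label{eq:zeta}
\end{gather}
for $t\ge0$. Moreover, $\|u(t)\|_2=o(t^{-1/2})$, and $\|\na u(t)\|_2\le\Gamma t^{-1}$ for $t\ge1$.
\end{thm}

\begin{proof}
We treat in turn the charge, the velocity and $\zeta$.

\step{1}{Lebesgue norms of the charge density}
The embedding $\dot H^{1/2}\subset L^4$ and the inequality $\|q\|_2^3\le\|q\|_1\|q\|_4^2$ give
\[
\frac12\frac{d}{dt}\|q\|_2^2=-\|\La^{1/2}q\|_2^2\le-c\|q\|_4^2\le-cN^{-1}\|q\|_2^3 .
\]
Hence $\|q\|_2\le CN(1+t)^{-1}$, and
\begin{equation}\label{eq:force}
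\int_t^\infty\|qRq\|_2\,ds\le C\int_t^\infty\|q\|_4^2\,ds\le CN^2(1+t)^{-2}.
\end{equation}
As in \cite{AI}, the inequality $2q\La q\ge\La(q^2)$ of \cite{CC} yields
\[
\frac{d}{dt}\|q\|_4^4\le-2\|\La^{1/2}(q^2)\|_2^2\le-c\|q\|_8^4\le-c\|q\|_2^{-2}\|q\|_4^6 .
\]
Integrating on $[t/2,t]$, we find $\|q(t)\|_4\le Ct^{-1/2}\|q(t/2)\|_2$. Interpolating also between $L^1$ and $L^2$, we obtain
\begin{equation}\label{eq:Lp}
\|q(t)\|_4\le CNt^{-1/2}(1+t)^{-1},\qquad \|q(t)\|_{4/3}\le CN(1+t)^{-1/2}.
\end{equation}
The same bounds hold for $Q$.

\step{2}{Square integrability of the velocity}
The energy equality for $u$ and \eqref{eq:force} imply
\begin{equation}\label{eq:energy}
\|u(t)\|_2^2+\int_s^t\|\na u\|_2^2\,d\tau\le C\|u(s)\|_2^2+CN^4(1+s)^{-4},\qquad 0\le s\le t .
\end{equation}
Write $u_0=\na^\perp\psi_0$, where $\na^\perp=(-\pa_2,\pa_1)$. Since $\na\psi_0\in L^1(\R^2)$, the Gagliardo-Nirenberg-Sobolev inequality shows that, after subtracting a constant from $\psi_0$,
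\begin{equation}\label{eq:GNS}
\|\La^{-1}u_0\|_2=\|\psi_0\|_2\le C\|u_0\|_1 .
\end{equation}
By Lemma~\ref{lem:stress}, $|\widehat{qRq}(\xi)|\le C|\xi|\|q\|_{4/3}^2$. Splitting at $|\xi|=\rho$ gives $\|\La^{-1}(qRq)\|_2\le C\rho\|q\|_{4/3}^2+C\rho^{-1}\|q\|_4^2$, and the best choice of $\rho$ yields
\[
\|\La^{-1}(qRq)\|_2\le C\|q\|_{4/3}\|q\|_4\le CN^2t^{-1/2}(1+t)^{-3/2}.
\]
This is integrable on $(0,\infty)$. Also $\|\La^{-1}\PP\na\cdot(u\otimes u)\|_2\le\|u\|_4^2\le C\|u\|_2\|\na u\|_2$. It follows from \eqref{eq:u} that $\La^{-1}u$ is absolutely continuous in $L^2$ on bounded time intervals, and that
\[
\frac{d}{dt}\|\La^{-1}u\|_2^2+\|u\|_2^2\le C\|\na u\|_2^2\|\La^{-1}u\|_2^2+2\|\La^{-1}(qRq)\|_2\|\La^{-1}u\|_2 .
\]
Gronwall's inequality and \eqref{eq:energy} with $s=0$ give $\|\La^{-1}u\|_2\le\Gamma$, and then $\int_0^\infty\|u\|_2^2\,dt\le\Gamma^2$.

\step{3}{Decay of the velocity and its gradient}
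Averaging \eqref{eq:energy} over $s\in[t/2,t]$, we get
\[
t\|u(t)\|_2^2\le C\int_{t/2}^t\|u\|_2^2\,ds+CN^4(1+t)^{-3}.
\]
The right side is at most $\Gamma^2$ and tends to zero. This completes \eqref{eq:L2} and shows that $\|u\|_2=o(t^{-1/2})$. In two dimensions $\int(u\cdot\na u)\cdot\Delta u\,dx=0$, so $\frac{d}{dt}\|\na u\|_2^2\le C\|q\|_4^4\le CN^4t^{-6}$. Together with \eqref{eq:energy}, this gives for $t\ge1$
\[
\|\na u(t)\|_2^2\le\frac2t\int_{t/2}^t\|\na u\|_2^2\,ds+CN^4t^{-5}\le\Gamma^2t^{-2}.
\]

\step{4}{Fourier splitting for $\zeta$}
We have $\zeta(0)=0$ and
\begin{equation}\label{eq:zetaeq}
\pa_t\zeta+\La\zeta=-\na\cdot(uq)=-u\cdot\na\zeta-u\cdot\na Q .
\end{equation}
By \eqref{eq:L2},
\begin{equation}\label{eq:current}
\int_0^\infty\|uq\|_1\,dt\le\Gamma,
\end{equation}
and so $|\widehat\zeta(\xi,t)|\le\Gamma|\xi|$. Separating the frequencies $|\xi|\le3/t$, we find
\[
2\|\La^{1/2}\zeta\|_2^2\ge6t^{-1}\|\zeta\|_2^2-\Gamma^2t^{-5}.
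\]
On the other hand, $\|\na Q\|_\infty\le CNt^{-3}$, and therefore
\[
\frac{d}{dt}\|\zeta\|_2^2+2\|\La^{1/2}\zeta\|_2^2\le2\|u\|_2\|\na Q\|_\infty\|\zeta\|_2\le t^{-1}\|\zeta\|_2^2+\Gamma^2t^{-6}.
\]
Thus $\frac{d}{dt}(t^5\|\zeta\|_2^2)\le\Gamma^2$ for $t\ge1$. Since $\|\zeta\|_2\le2N$ at all times, \eqref{eq:zeta} follows.
\end{proof}

We turn to higher derivatives. For integers $k\ge0$ we put
\[
\alpha_k=\min\Big\{1+k,\;3+\frac k2\Big\},\qquad \gamma_k=\min\Big\{2+k,\;3+\frac k2\Big\}.
\]

\begin{thm}\label{thm:deriv}
For every solution and every integer $k\ge0$,
\begin{equation}\label{eq:deriv}
\|\La^ku(t)\|_2=o\big(t^{-(k+1)/2}\big),\qquad \|\La^k(q(t)-MP_t)\|_2=o(t^{-\alpha_k}).
\end{equation}
In particular $\|\La^kq(t)\|_2=O(t^{-\alpha_k})$, and $t^{1+k}\|\La^kq(t)\|_2\to|M|\,\|\La^kP_1\|_2$ if $k\le4$.
\end{thm}

\begin{proof}
We first gain a factor $t^{-1/2}$ per derivative, and then improve the bound for the charge.

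\step{1}{Smallness of the drift}
Duhamel's formula on $[t-1,t]$ gives
\[
\|u(t)\|_\infty\le C\|u(t-1)\|_2+C\int_{t-1}^t\Big((t-s)^{-3/4}\|u\|_8^2+(t-s)^{-1/2}\|q\|_4^2\Big)ds .
\]
Since $H^1\subset L^8$, Theorem~\ref{thm:L2} and \eqref{eq:Lp} show that $\|u(t)\|_\infty\to0$.

\step{2}{A coupled energy estimate}
We use the fractional Leibniz rule \cite{GO}: for $s\ge0$ and $\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}=\frac12$,
\[
\|\La^s(fg)\|_2\le C\|\La^sf\|_{p_1}\|g\|_{p_2}+C\|f\|_{p_3}\|\La^sg\|_{p_4}.
\]
Combined with $\dot H^{1/2}\subset L^4$ and interpolation, it gives
\begin{gather}
\|\La^s(u\otimes u)\|_2\le C\|u\|_2\|\La^{s+1}u\|_2,\qquad \|\La^s(qRq)\|_2\le C\|q\|_2\|\La^{s+1}q\|_2,\label{eq:prod}\\
\|\La^s(uq)\|_2\le C\|u\|_\infty\|\La^sq\|_2+C\|q\|_4\|\La^{s+1/2}u\|_2 .\notag
\end{gather}
Let $k\ge2$. From \eqref{eq:u} and \eqref{eq:zetaeq} we obtain
\begin{align*}
\frac12\frac{d}{dt}\|\La^ku\|_2^2+\|\La^{k+1}u\|_2^2&\le C\big(\|u\|_2\|\La^{k+1}u\|_2+\|q\|_2\|\La^kq\|_2\big)\|\La^{k+1}u\|_2,\\
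\frac12\frac{d}{dt}\|\La^k\zeta\|_2^2+\|\La^{k+\frac12}\zeta\|_2^2&\le C\big(\|u\|_\infty\|\La^{k+\frac12}q\|_2+\|q\|_4\|\La^{k+1}u\|_2\big)\|\La^{k+\frac12}\zeta\|_2 .
\end{align*}
In the differentiated factors we write $q=Q+\zeta$ and use $\|\La^sQ\|_2\le CNt^{-1-s}$. Because $\|u\|_2+\|u\|_\infty\to0$, there is $K>0$ such that, for all large $t$,
\begin{align*}
\frac{d}{dt}\|\La^ku\|_2^2+\|\La^{k+1}u\|_2^2&\le Kt^{-2}\|\La^k\zeta\|_2^2+Kt^{-4-2k},\\
\frac{d}{dt}\|\La^k\zeta\|_2^2+\|\La^{k+\frac12}\zeta\|_2^2&\le Kt^{-3}\|\La^{k+1}u\|_2^2+Kt^{-3-2k}.
\end{align*}
Let $\delta=1/(2K)$ and $E_k=\|\La^ku\|_2^2+\delta t^3\|\La^k\zeta\|_2^2$. For large $t$,
\[
E_k'+\frac12\|\La^{k+1}u\|_2^2+\delta t^3\|\La^{k+\frac12}\zeta\|_2^2\le4\delta t^2\|\La^k\zeta\|_2^2+O(t^{-2k}).
\]
For $a,\rho>0$, Plancherel's theorem gives $\|\La^{k+a}f\|_2^2\ge\rho^{2a}\|\La^kf\|_2^2-\rho^{2k+2a}\|f\|_2^2$. We apply this to $u$ with $a=1$, $\rho^2=2(k+2)/t$, and to $\zeta$ with $a=\frac12$, $\rho=(k+6)/t$. By Theorem~\ref{thm:L2},
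\[
E_k'+\frac{k+2}{t}E_k\le O\big(t^{-k-2}+t^{-2k-2}+t^{-2k}\big)=O(t^{-k-2}).
\]
Hence $E_k=O(t^{-k-1})$, that is,
\begin{equation}\label{eq:crude}
\|\La^ku\|_2=O(t^{-(k+1)/2}),\qquad\|\La^k\zeta\|_2=O(t^{-2-k/2}).
\end{equation}
Theorem~\ref{thm:L2} and interpolation extend \eqref{eq:crude} to $k=0,1$. The inequality $\|\La^ku\|_2^2\le\|u\|_2\|\La^{2k}u\|_2$ and the bound $\|u\|_2=o(t^{-1/2})$ now give the first claim in \eqref{eq:deriv}.

\step{3}{The transport term}
By \eqref{eq:crude} and Agmon's inequality $\|f\|_\infty^2\le C\|f\|_2\|\La^2f\|_2$, we have $\|\na^{l+1}\zeta\|_\infty=O(t^{-3-l/2})$ for $l\ge0$. Also $\|\na^{l+1}Q\|_\infty=O(t^{-3-l})$. Therefore, for all $k\ge0$,
\begin{equation}\label{eq:transport}
\|\La^k(u\cdot\na q)\|_2\le C\sum_{l=0}^k\|\La^{k-l}u\|_2\|\na^{l+1}q\|_\infty=o(t^{-7/2-k/2}).
\end{equation}

\step{4}{Sharp bounds for the charge density}
We write $\zeta=\zeta_1+\zeta_2$, with
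\begin{equation}\label{eq:split}
\zeta_1(t)=-\int_0^{t/2}e^{-(t-s)\La}\na\cdot(uq)\,ds,\qquad \zeta_2(t)=-\int_{t/2}^te^{-(t-s)\La}(u\cdot\na q)\,ds .
\end{equation}
By \eqref{eq:current}, $|\widehat{\zeta_1}|\le\Gamma|\xi|e^{-t|\xi|/2}$, and so $\|\La^k\zeta_1\|_2=O(t^{-2-k})$. We claim that
\begin{equation}\label{eq:zeta2}
\|\La^k\zeta_2(t)\|_2=o(t^{-\gamma_k}).
\end{equation}
For $k=0,1$, integrating \eqref{eq:transport} gives $o(t^{-5/2-k/2})$, which suffices. For $k\ge2$ and $t\ge4$, we put the derivatives on the semigroup when $t-s\ge\sqrt t$. Then
\[
\|\La^k\zeta_2\|_2\le C\int_{t/2}^{t-\sqrt t}\frac{\|u\cdot\na q\|_2}{(t-s)^k}\,ds+\int_{t-\sqrt t}^t\|\La^k(u\cdot\na q)\|_2\,ds=o(t^{-3-k/2}),
\]
which proves \eqref{eq:zeta2}. Finally, $\widehat{q_0}$ is bounded and continuous with $\widehat{q_0}(0)=M$. Rescaling $\xi$ and using dominated convergence, we get $\|\La^k(Q-MP_t)\|_2=o(t^{-1-k})$. Since $\gamma_k\ge\alpha_k$, the second claim in \eqref{eq:deriv} follows.
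\end{proof}

\section{Asymptotic Profiles of the Remainders}\label{s3}

In this section we find the leading terms of $\zeta$ and $v$. We denote by $B^\circ=B-\frac12(\operatorname{tr}B)I$ the traceless part of a matrix $B$, and by $m(\xi)=I-\xi\otimes\xi/|\xi|^2$ the symbol of $\PP$. The key lemma removes from $\sigma(Q,Q)$ a part that only affects the pressure.

\begin{lem}\label{lem:ren}
Let $q_0\in L^1$, write $P_t^y=P_t(\cdot-y)$, and set
\[
\Sigma(t)=\iint_{|y-z|<t}q_0(y)q_0(z)\,\sigma(P_t^y,P_t^y)\,dy\,dz .
\]
Then $\PP\na\cdot\Sigma(t)=0$ and $\int\Sigma(t)^\circ dx=0$ for all $t>0$, and
\begin{equation}\label{eq:ren}
\int_0^\infty\|\sigma(Q,Q)-\Sigma\|_1\,dt\le C\|q_0\|_1^2 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:stress} and \eqref{eq:poisson},
\[
\na\cdot\sigma(P_t,P_t)=P_tRP_t=\pi^2t\,\na\big[(\La^{-1}P_t)^4\big],
\]
which is a gradient. The symmetric matrix $\int\sigma(P_t,P_t)\,dx$ is invariant under rotations, so it is a multiple of $I$. Since $\sigma$ commutes with translations, the first two claims follow.

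We have $Q(t)=\int q_0(y)P_t^y\,dy$ in $L^{4/3}\cap L^2$, and hence
\[
\sigma(Q,Q)=\iint q_0(y)q_0(z)\,\sigma(P_t^y,P_t^z)\,dy\,dz .
\]
Let $r=|y-z|>0$. For $t\le r$ we use the first inequality in \eqref{eq:stress}, the positivity of $P_t$ and \eqref{eq:poisson}:
\[
\|\sigma(P_t^y,P_t^z)\|_1\le\frac12\int P_t^y\,\La^{-1}P_t^z\,dx=\frac12(\La^{-1}P_{2t})(y-z)\le\frac1{4\pi r}.
\]
For $t>r$ we use the second inequality in \eqref{eq:stress}:
\[
\|\sigma(P_t^y,P_t^z)-\sigma(P_t^y,P_t^y)\|_1\le Cr\|P_t\|_{4/3}\|\na P_t\|_{4/3}\le\frac{Cr}{t^2}.
\]
Since $\int_0^rr^{-1}dt+\int_r^\infty rt^{-2}dt=2$ for every $r$, Fubini's theorem gives \eqref{eq:ren}.
\end{proof}

\begin{prop}\label{prop:flux}
For every solution, the tensor $S=u\otimes u+\sigma(q,q)-\Sigma$ satisfies
\begin{equation}\label{eq:S}
\pa_tv-\Delta v=-\PP\na\cdot S,\qquad\int_0^\infty\|S\|_1\,dt\le\Gamma .
\end{equation}
The time integrals
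\begin{align}
b&=\int_0^\infty\!\!\int uq\,dx\,dt,\label{eq:b}\\
A&=\int_0^\infty\left[\int u\otimes u\,dx+\frac1{4\pi}\iint\frac{(x-y)\otimes(x-y)}{|x-y|^3}\,q(x,t)q(y,t)\,dx\,dy\right]^\circ dt\label{eq:A}
\end{align}
converge absolutely, and $A=\int_0^\infty\!\int S^\circ\,dx\,dt$.
\end{prop}

\begin{proof}
The equation for $v$ follows from Lemmas~\ref{lem:stress} and \ref{lem:ren}. Interpolating between \eqref{eq:zeta} and $\|\zeta\|_1\le2N$, we have
\begin{equation}\label{eq:zeta43}
\|\zeta(t)\|_{4/3}\le\Gamma(1+t)^{-1}.
\end{equation}
We decompose
\[
S=u\otimes u+\sigma(\zeta,q+Q)+\big(\sigma(Q,Q)-\Sigma\big).
\]
The first term is controlled by \eqref{eq:L2} and the third by \eqref{eq:ren}. By \eqref{eq:stress}, \eqref{eq:Lp} and \eqref{eq:zeta43}, the second has $L^1$ norm at most $\Gamma(1+t)^{-3/2}$. This proves \eqref{eq:S}. The integrand in \eqref{eq:A} is $\int(u\otimes u+\sigma(q,q))^\circ dx$, which equals $\int S^\circ dx$ by Lemma~\ref{lem:ren}. The convergence of \eqref{eq:b} is \eqref{eq:current}.
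\end{proof}

\begin{thm}\label{thm:main}
Let $q_0,u_0\in L^1\cap L^2$ with $\na\cdot u_0=0$, and let $(q,u)$ be any global weak solution of \eqref{eq:q}--\eqref{eq:data}. Then
\begin{equation}\label{eq:main}
\|q(t)-Q(t)\|_2\le\frac{\Gamma}{(1+t)^2},\qquad\|u(t)-U(t)\|_2\le\frac{\Gamma}{1+t}
\end{equation}
for all $t\ge0$. With $b$ and $A$ given by \eqref{eq:b} and \eqref{eq:A}, we have for every integer $k\ge0$
\begin{align}
\big\|\La^k\big(q(t)-Q(t)+b\cdot\na P_t\big)\big\|_2&=o(t^{-\gamma_k}),\label{eq:profq}\\
\big\|\La^k\big(u(t)-U(t)+\PP(A\na G_t)\big)\big\|_2&=o(t^{-1-k/2}).\label{eq:profu}
\end{align}
In particular,
\begin{equation}\label{eq:limits}
\lim_{t\to\infty}t^4\|q-Q\|_2^2=\frac{3|b|^2}{32\pi},\qquad\lim_{t\to\infty}t^2\|u-U\|_2^2=\frac{|A|^2}{64\pi}.
\end{equation}
\end{thm}

\begin{proof}
The first bound in \eqref{eq:main} is \eqref{eq:zeta}. We split $\zeta$ as in \eqref{eq:split}, and we write $v=v_1+v_2$ with
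\[
v_1=-\int_0^{t/2}e^{(t-s)\Delta}\PP\na\cdot S\,ds,\qquad v_2=-\int_{t/2}^te^{(t-s)\Delta}\PP\big(\na\cdot(u\otimes u)+qRq\big)\,ds .
\]

\step{1}{The uniform bound for $v$}
By \eqref{eq:S}, $|\widehat{v_1}|\le\Gamma|\xi|e^{-t|\xi|^2/2}$, so $\|v_1\|_2\le\Gamma t^{-1}$. For $t\ge2$, Theorem~\ref{thm:L2} and \eqref{eq:force} give
\[
\|v_2\|_2\le C\int_{t/2}^t\Big((t-s)^{-1/2}\|u\|_2\|\na u\|_2+\|qRq\|_2\Big)ds\le\Gamma t^{-1}.
\]
For $t\le2$ we use $\|v\|_2\le\|u\|_2+\|u_0\|_2\le\Gamma$. This proves \eqref{eq:main}.

\step{2}{The profiles}
Fix $\eta\ne0$. By \eqref{eq:current}, \eqref{eq:S} and dominated convergence in $(x,s)$,
\begin{align*}
t\,\widehat{\zeta_1}(\eta/t,t)&=-i\int_0^{t/2}e^{-(1-s/t)|\eta|}\,\eta\cdot\widehat{uq}(\eta/t,s)\,ds\longrightarrow-i\,(b\cdot\eta)\,e^{-|\eta|},\\
\sqrt t\,\widehat{v_1}(\eta/\sqrt t,t)&=-i\int_0^{t/2}e^{-(1-s/t)|\eta|^2}m(\eta)\widehat S(\eta/\sqrt t,s)\eta\,ds\longrightarrow-i\,m(\eta)A\eta\,e^{-|\eta|^2}.
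\end{align*}
In the second line the trace of $S$ drops out because $m(\eta)\eta=0$. The two limits are the Fourier transforms of $-b\cdot\na P_t$ and $-\PP(A\na G_t)$, rescaled in the same way. The left sides are bounded by $\Gamma|\eta|e^{-|\eta|/2}$ and $\Gamma|\eta|e^{-|\eta|^2/2}$, so the convergence also holds in $L^2(|\eta|^{2k}d\eta)$. Undoing the scaling, we obtain
\[
\|\La^k(\zeta_1+b\cdot\na P_t)\|_2=o(t^{-2-k}),\qquad\|\La^k(v_1+\PP(A\na G_t))\|_2=o(t^{-1-k/2}).
\]
With \eqref{eq:zeta2}, this gives \eqref{eq:profq}. By \eqref{eq:prod}, Theorem~\ref{thm:deriv} and the inequality $\alpha_{k+1}\ge2+k/2$,
\[
\|\La^kv_2\|_2\le C\int_{t/2}^t\big(\|u\|_2\|\La^{k+2}u\|_2+\|q\|_2\|\La^{k+1}q\|_2\big)\,ds=o(t^{-1-k/2}),
\]
and \eqref{eq:profu} follows.

\step{3}{The constants}
For $\omega=(\cos\vartheta,\sin\vartheta)$ we have $|m(\omega)A\omega|=|A_{12}\cos2\vartheta-A_{11}\sin2\vartheta|$, and $|A|^2=2(A_{11}^2+A_{12}^2)$. In polar coordinates,
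\begin{align*}
\|b\cdot\na P_t\|_2^2&=\frac{|b|^2}{4\pi}\int_0^\infty r^3e^{-2tr}dr=\frac{3|b|^2}{32\pi t^4},\\
\|\PP(A\na G_t)\|_2^2&=\frac{|A|^2}{8\pi}\int_0^\infty r^3e^{-2tr^2}dr=\frac{|A|^2}{64\pi t^2}.
\end{align*}
This proves \eqref{eq:limits}.
\end{proof}

\begin{rem}
By Agmon's inequality and the cases $k=0,2$ of Theorem~\ref{thm:main}, for $2\le p\le\infty$,
\[
\|q-Q+b\cdot\na P_t\|_p=o(t^{-3+2/p}),\qquad\|u-U+\PP(A\na G_t)\|_p=o(t^{-3/2+1/p}).
\]
\end{rem}

\begin{rem}
An integrable divergence-free field has mean zero. If in addition $|x|u_0\in L^1$, then $|\widehat{u_0}(\xi)|\le C|\xi|$, and \eqref{eq:main} gives $\|u\|_2=O(t^{-1})$, whatever the total charge. For a fluid initially at rest, $t\|u\|_2\to|A|/(8\sqrt\pi)$.
\end{rem}

\section{Optimality of the Rates}\label{s4}

In this section we show that the exponents in Theorems~\ref{thm:deriv} and \ref{thm:main} cannot be increased. We fix a real Schwartz function $\psi\ne0$ whose Fourier transform is supported in $\{1<|\xi|<2,\ |\xi_1|<|\xi_2|\}$, and we put
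\[
V=\na^\perp\psi,\qquad\varphi=V_1=-\pa_2\psi .
\]

\begin{thm}\label{thm:generic}
There is an open dense set $\mathcal O\subset X$, which contains Schwartz data, such that $b\ne0$ and $A\ne0$ for every solution with data in $\mathcal O$. For these solutions both limits in \eqref{eq:limits} are positive.
\end{thm}

\begin{proof}
Let $X_0$ be the dense subspace of $X$ on which $q_0\in L^4$ and $u_0\in H^1$. For data $d\in X_0$ there is a solution with
\[
q\in L^\infty(0,T;L^4),\qquad u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)
\]
for all $T$ \cite[Appendix]{AI}. By Proposition~\ref{prop:stab} it is the only solution with these data, and we denote its coefficients by $(b,A)(d)$.

\step{1}{Reduction to bounded time intervals}
For pairs $Z=(q,u)$ and $Z'=(q',u')$, let $\|Z\|_Y=\|q\|_{4/3}+\|q\|_2+\|u\|_2$ and
\[
\Phi(Z,Z')=\left(\int\frac{qu'+q'u}{2}\,dx,\ \int\Big(\frac{u\otimes u'+u'\otimes u}{2}+\sigma(q,q')\Big)^\circ dx\right).
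\]
This is a bounded symmetric bilinear map on $Y=(L^{4/3}\cap L^2)\times L^2$. If $Z$ is a solution with data $d\in X$ and $Z_L=(Q,U)$, then $(b,A)=L(d)+D(Z)$, where
\[
L(d)=\int_0^\infty\Phi(Z_L,Z_L)\,dt,\qquad D(Z)=\int_0^\infty\big(\Phi(Z,Z)-\Phi(Z_L,Z_L)\big)\,dt .
\]
We have $\|U\|_2\|Q\|_2\le CN^2(1+t)^{-3/2}$ and $\int_0^\infty\|U\|_2^2\,dt=\frac12\|\La^{-1}u_0\|_2^2$. With \eqref{eq:GNS} and Lemma~\ref{lem:ren}, this gives $\int_0^\infty|\Phi(Z_L,Z_L)|\,dt\le CN^2$. Thus $L$ is a bounded quadratic map on $X$, and so it is continuous. Next, \eqref{eq:main} and \eqref{eq:zeta43} give $\|Z-Z_L\|_Y\le\Gamma(1+t)^{-1}$, while $\|Z+Z_L\|_Y\le\Gamma(1+t)^{-1/2}$. Hence
\begin{equation}\label{eq:tail}
\int_T^\infty|\Phi(Z,Z)-\Phi(Z_L,Z_L)|\,dt\le\Gamma^2T^{-1/2}.
\end{equation}
Limits of $D$ can therefore be computed on bounded time intervals. On such intervals we use Proposition~\ref{prop:stab}. It gives convergence in $L^2(0,T;L^2)$, and the $L^1$ bound on the charge upgrades this to convergence in $L^2(0,T;Y)$.

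\step{2}{Continuity at points of $X_0$}
Let $d_n\to d$ in $X$ with $d\in X_0$. Let $Z_n$ be any solutions with data $d_n$, and let $Z$ be the solution with data $d$. Proposition~\ref{prop:stab}, with $f=g=0$, gives $Z_n\to Z$ in $L^2(0,T;Y)$ for each $T$. The linear evolutions converge in the same sense. By Step 1, the coefficients of $Z_n$ converge to $(b,A)(d)$.

\step{3}{Small data with nonzero coefficients}
Let $d_*=(\mu\varphi,V)$ and $L(d_*)=(b_*,A_*)$. For $\mu>0$,
\[
(b_*)_1=\frac{\mu}{4\pi^2}\int\frac{|\widehat\varphi(\xi)|^2}{|\xi|+|\xi|^2}\,d\xi>0 .
\]
For $\mu=0$, the support condition on $\widehat\psi$ gives
\[
(A_*)_{11}-(A_*)_{22}=\tfrac12\big(\|\La^{-1}\pa_2\psi\|_2^2-\|\La^{-1}\pa_1\psi\|_2^2\big)>0 .
\]
By continuity we may fix a small $\mu>0$ with $b_*\ne0$ and $A_*\ne0$.

Let $Z_*$ be the linear evolution of $d_*$, and let $Z_\epsilon$ be the solution with data $\epsilon d_*$, where $0<\epsilon\le1$. The pair $\epsilon Z_*$ solves \eqref{eq:approx} with errors $f,g$ of size $\epsilon^2$. Hence $\epsilon^{-1}Z_\epsilon\to Z_*$ in $L^2(0,T;Y)$ as $\epsilon\to0$. For these data, \eqref{eq:tail} holds with $\Gamma\le C\epsilon$. It follows that $\epsilon^{-2}D(Z_\epsilon)\to0$, and so
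\begin{equation}\label{eq:small}
\epsilon^{-2}(b,A)(\epsilon d_*)\to(b_*,A_*)\qquad\text{as }\epsilon\to0 .
\end{equation}

\step{4}{Additivity for distant data}
Let $\tau_y$ denote translation by $y$. We claim that, for fixed $d\in X_0$ and $\epsilon$,
\begin{equation}\label{eq:add}
(b,A)(d+\epsilon\tau_yd_*)\to(b,A)(d)+(b,A)(\epsilon d_*)\qquad\text{as }|y|\to\infty .
\end{equation}
First, $\Phi(W,\tau_yW')\to0$ for any $W,W'\in Y$. This follows from \eqref{eq:stress} for compactly supported pairs, and then in general by density. Since $\varphi$ and $V$ are derivatives of $\psi$, we have $\|Z_*\|_Y\le C(1+t)^{-1}$. The integrand of the cross term in $L(d+\epsilon\tau_yd_*)$ is thus bounded by a multiple of $(1+t)^{-3/2}$, uniformly in $y$. By dominated convergence, $L(d+\epsilon\tau_yd_*)\to L(d)+L(\epsilon d_*)$.

Let $Z=(q,u)$ and $Z^y$ be the solutions with data $d$ and $d+\epsilon\tau_yd_*$, and write $\tau_yZ_\epsilon=(q',u')$. The sum $Z+\tau_yZ_\epsilon$ has the same data as $Z^y$, and it solves \eqref{eq:approx} with
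\[
f=uq'+u'q,\qquad g=\PP\big(\na\cdot(u\otimes u'+u'\otimes u)+qRq'+q'Rq\big).
\]
Each product here is a fixed element of $L^4((0,T)\times\R^2)$ times a translate of another, so it tends to zero in $L^2((0,T)\times\R^2)$. The constant $K$ in Proposition~\ref{prop:stab} can be taken independent of $y$. Hence $Z^y-Z-\tau_yZ_\epsilon\to0$ in $L^2(0,T;Y)$. The cross terms of $\Phi$ on $[0,T]$ vanish in the limit, and \eqref{eq:tail} is uniform in $y$. Thus $D(Z^y)\to D(Z)+D(Z_\epsilon)$, which proves \eqref{eq:add}.

\step{5}{Conclusion}
Let $\mathcal O$ be the interior of the set of data all of whose solutions have $b\ne0$ and $A\ne0$. By Step 2, $\mathcal O$ contains every element of $X_0$ with $b\neq0$ and $A\ne0$. Let $d\in X_0$. By \eqref{eq:small}, both $b(d)+b(\epsilon d_*)$ and $A(d)+A(\epsilon d_*)$ are nonzero for all small $\epsilon>0$, whether or not $b(d)$ or $A(d)$ vanishes. For such $\epsilon$, \eqref{eq:add} shows that $d+\epsilon\tau_yd_*\in\mathcal O$ when $|y|$ is large. This point is at distance $\epsilon\|d_*\|_X$ from $d$, so $\mathcal O$ is dense. The choice $d=0$ gives Schwartz data in $\mathcal O$.
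\end{proof}

By Theorems~\ref{thm:main} and \ref{thm:generic}, the rate $t^{-1-k/2}$ for $\La^k(u-U)$ is attained for every $k$, and the rate $t^{-2-k}$ for $\La^k(q-Q)$ is attained for $k\le2$. By Theorem~\ref{thm:deriv}, the rate $t^{-1-k}$ for $\La^kq$ is attained for $k\le4$ when $M\ne0$. The next theorem covers the remaining exponents.

\begin{thm}\label{thm:slow}
There is a divergence-free field $u_0$, with derivatives of all orders in $L^1\cap L^2$, with the following property. If $q_0\in L^1\cap L^2$ and $M\ne0$, then every solution with data $(q_0,u_0)$ satisfies
\[
\limsup_{t\to\infty}\,t^{3+k/2}(\log t)^2\|\La^kq(t)\|_2>0,\qquad\limsup_{t\to\infty}\,t^{(k+1)/2}(\log t)^2\|\La^ku(t)\|_2>0
\]
for every integer $k\ge0$. The first inequality also holds with $q-Q$ in place of $q$.
\end{thm}

\begin{proof}
Let $t_n=4^n$ and $x_n=(t_n,0)$, and define
\[
u_0(x)=\sum_{n\ge1}\frac1{n^2t_n}\,V\Big(\frac{x-x_n}{\sqrt{t_n}}\Big),\qquad\varphi_n(x)=\varphi\Big(\frac{x-x_n}{\sqrt{t_n}}\Big).
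\]
The series converges in $L^1\cap L^2$ with all its derivatives. Below, $t=\tau t_n$ with $1\le\tau\le2$, all estimates are uniform in $\tau$, and constants may depend on the solution and on $k$.

The Fourier support of $\varphi_n$ meets only that of the $n$th term of the series. Therefore
\begin{equation}\label{eq:Uphi}
\int U(t)\varphi_n\,dx=n^{-2}a(\tau),\qquad a(\tau)=\int(e^{\tau\Delta}V)\,\varphi\,dx .
\end{equation}
The vector $a(\tau)$ is bounded, and $a_1(\tau)=\|e^{\tau\Delta/2}\varphi\|_2^2\ge c>0$. For every real $s$ we have $\|\La^{-s}\varphi_n\|_2=C_st_n^{(s+1)/2}$. By \eqref{eq:main}, $\int v\varphi_n\,dx=O(t_n^{-1/2})$. Hence, for large $n$,
\[
cn^{-2}\le\Big|\int u(t)\varphi_n\,dx\Big|\le Ct_n^{(k+1)/2}\|\La^ku(t)\|_2 ,
\]
which proves the claim for $u$.

For the charge, we write
\begin{align*}
\int(u\cdot\na q)\varphi_n\,dx={}&\na Q(x_n,t)\cdot\int U\varphi_n\,dx+\int U\cdot\big(\na Q-\na Q(x_n,t)\big)\varphi_n\,dx\\
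&+\int(v\cdot\na Q)\varphi_n\,dx+\int(u\cdot\na\zeta)\varphi_n\,dx .
\end{align*}
The last three terms are bounded by
\[
\|U\|_2\|\na^2Q\|_\infty\big\||x-x_n|\varphi_n\big\|_2+\|v\|_2\|\na Q\|_\infty\|\varphi_n\|_2+\|u\|_2\|\na\zeta\|_2\|\varphi\|_\infty .
\]
Theorem~\ref{thm:main} gives $\|v\|_2=O(t^{-1})$ and $\|\na\zeta\|_2=O(t^{-3})$, so this sum is
\[
O\big(t^{-1/2}t^{-4}t+t^{-1}t^{-3}t^{1/2}+t^{-1/2}t^{-3}\big)=O(t_n^{-7/2}).
\]
The continuity of $\widehat{q_0}$ implies $\|\na Q-M\na P_t\|_\infty=o(t^{-3})$, and by \eqref{eq:poisson},
\[
\na P_t(x_n)=-\frac{3\tau}{2\pi(1+\tau^2)^{5/2}}\,t_n^{-3}\,(1,0).
\]
Using \eqref{eq:Uphi} and $t_n^{-1/2}=o(n^{-2})$, we conclude that for large $n$
\[
-\operatorname{sgn}(M)\int(u\cdot\na q)\varphi_n\,dx\ge cn^{-2}t_n^{-3},\qquad t_n\le t\le2t_n .
\]
Both $\theta=q$ and $\theta=\zeta$ solve $\pa_t\theta+\La\theta=-u\cdot\na q$. We test this equation with $\varphi_n$ and integrate over $[t_n,2t_n]$. This yields
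\begin{align*}
cn^{-2}t_n^{-2}&\le\big(2\|\La^{-k}\varphi_n\|_2+t_n\|\La^{1-k}\varphi_n\|_2\big)\sup_{[t_n,2t_n]}\|\La^k\theta\|_2\\
&\le Ct_n^{1+k/2}\sup_{[t_n,2t_n]}\|\La^k\theta\|_2 .
\end{align*}
Since $n$ is comparable to $\log t_n$, the theorem follows.
\end{proof}

\section{Appendix: Regularity and Stability of Weak Solutions}

We prove here the two properties of weak solutions used above. The first relies on standard transport and Littlewood-Paley arguments.

\begin{prop}\label{prop:reg}
Every solution satisfies $\|q(t)\|_1\le\|q_0\|_1$, and
\[
q,u\in C([0,\infty);L^2)\cap C^1((0,\infty);H^s)\qquad\text{for all }s\ge0 .
\]
\end{prop}

\begin{proof}
We work with the representatives of $q$ and $u$ that are weakly continuous in $L^2$.

\step{1}{Lebesgue norms of the charge density}
Let $J_\epsilon$ be a standard mollifier in $x$. Then $q_\epsilon=J_\epsilon q$ solves
\[
\pa_tq_\epsilon+u\cdot\na q_\epsilon+\La q_\epsilon=r_\epsilon,\qquad r_\epsilon=u\cdot\na J_\epsilon q-J_\epsilon\na\cdot(uq).
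\]
By the commutator lemma of \cite{DL}, $\|r_\epsilon\|_1\le C\|\na u\|_2\|q\|_2$ and $r_\epsilon\to0$ in $L^1((0,T)\times\R^2)$. Let $\beta\in C^2(\R)$ be convex, with $\beta(0)=\beta'(0)=0$ and with $\beta',\beta''$ bounded. Since $\beta'$ is nondecreasing, $\int\beta'(q_\epsilon)\La q_\epsilon\,dx\ge0$. Testing with $\beta'(q_\epsilon)$ and letting $\epsilon\to0$, we see that $\int\beta(q(t))\,dx$ is nonincreasing. We approximate $|\cdot|^p$ from below by such functions and obtain
\[
\|q(t)\|_p\le\|q(s)\|_p,\qquad0\le s\le t,\quad p=1,2,4 .
\]
With weak continuity, this gives $q(t)\to q_0$ in $L^2$ as $t\to0$. Since $q(s)\in H^{1/2}\subset L^4$ for almost every $s$, we also get $q\in L^\infty(\tau,\infty;L^4)$ for all $\tau>0$.

\step{2}{First regularity of the velocity}
The force $qRq$ belongs to $L^2(0,T;L^{4/3})\subset L^2(0,T;H^{-1})$ and to $L^\infty(\tau,\infty;L^2)$. In two dimensions, a weak Navier-Stokes solution with force in $L^2_tH^{-1}_x$ is unique and continuous in $L^2$, and it stays bounded in $H^1$ on bounded intervals if it starts in $H^1$ and the force is in $L^2_tL^2_x$ (see \cite{T}). Restarting at almost every time, we find $u\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}((0,\infty);H^1)$.

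Let $\mathcal H^a$ be the intersection of the spaces $L^\infty_{\rm loc}((0,\infty);H^s)$ over $s<a$. For $a\ge1$, the Sobolev product laws show that $\mathcal H^a$ is an algebra. By Duhamel's formula, $\pa_tu-\Delta u\in\mathcal H^a$ implies $u\in\mathcal H^{a+2}$. Since $u\otimes u\in\mathcal H^1$ and $qRq\in\mathcal H^0$, we have $u\in\mathcal H^2$. In particular $\na u\in L^\infty_{\rm loc}((0,\infty);L^4)$.

\step{3}{Bootstrap}
For $j\ge0$, let $\Delta_j$ be the Littlewood-Paley block on $2^{j-1}\le|\xi|\le2^{j+1}$, and let $\widetilde\Delta_j$ be a wider block whose symbol equals $1$ on $2^{j-2}\le|\xi|\le2^{j+2}$. Let $u^j$ be a smooth truncation of $u$ to the frequencies $|\xi|\le2^{j-3}$. Then
\[
(\pa_t+u^j\cdot\na+\La)\Delta_jq=F_j,\qquad F_j=-[\Delta_j,u^j\cdot\na]\widetilde\Delta_jq-\Delta_j\na\cdot\big((u-u^j)q\big).
\]
We use Bernstein's inequalities and the bound $\|[\Delta_j,f]g\|_2\le C2^{-j}\|\na f\|_{p_1}\|g\|_{p_2}$, valid for $\frac1{p_1}+\frac1{p_2}=\frac12$ \cite[Chapter 2]{BCD}. They give
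\[
\|F_j\|_2\le C\|\na u\|_4\|q\|_4,\qquad\|F_j\|_2\le C_s2^{-js}\|u\|_{H^{s+2}}\|q\|_{H^s}\quad(s>0).
\]
The $L^2$ energy estimate for $\Delta_jq$ yields
\[
\|\Delta_jq(t)\|_2\le e^{-2^{j-1}(t-\tau)}\|q_0\|_2+2^{1-j}\sup_{[\tau,t]}\|F_j\|_2 .
\]
The first bound for $F_j$ shows that $q\in\mathcal H^1$. Suppose now that $q\in\mathcal H^n$ and $u\in\mathcal H^{n+1}$ for some $n\ge1$. Then $qRq$ and $\na\cdot(u\otimes u)$ belong to $\mathcal H^n$, so $u\in\mathcal H^{n+2}$. The second bound for $F_j$ then gives $q\in\mathcal H^{n+1}$. By induction $q,u\in\mathcal H^n$ for all $n$, and the time regularity follows from the equations.
\end{proof}

The second property is a version, with error terms, of the uniqueness argument in \cite[Appendix]{AI}.

\begin{prop}\label{prop:stab}
Let $(q,u)$ be a solution. Let $(\bar q,\bar u)$ have the regularity stated in Proposition~\ref{prop:reg}, with $\bar q$ bounded in $L^1$ and $\na\cdot\bar u=0$, and suppose that
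\begin{equation}\label{eq:approx}
\pa_t\bar q+\bar u\cdot\na\bar q+\La\bar q=\na\cdot f,\qquad\pa_t\bar u-\Delta\bar u+\PP(\bar u\cdot\na\bar u+\bar qR\bar q)=g .
\end{equation}
Assume that $\int_0^T(1+\|\bar u\|_{H^2}^2+\|\bar q\|_4^4)\,dt\le K$. Put $\theta=q-\bar q$, $w=u-\bar u$ and $E=\|\La^{-1/2}\theta\|_2^2+\|w\|_2^2$. Then
\[
\sup_{[0,T]}E+\int_0^T\|\theta\|_2^2\,dt\le Ce^{CK}\Big(E(0)+\int_0^T\big(\|f\|_2^2+\|g\|_{H^{-1}}^2\big)\,dt\Big).
\]
\end{prop}

\begin{proof}
The function $E$ is continuous on $[0,T]$, because $\theta$ is continuous in $L^{4/3}\subset\dot H^{-1/2}$. The differences satisfy
\begin{align*}
\pa_t\theta+\La\theta&=-w\cdot\na q-\bar u\cdot\na\theta-\na\cdot f,\\
\pa_tw-\Delta w&=-\PP\big(u\cdot\na w+w\cdot\na\bar u+qR\theta+\theta R\bar q\big)-g .
\end{align*}
We test with $\La^{-1}\theta$ and $w$. The two terms $\pm\int qw\cdot R\theta\,dx$ cancel, and we are left with
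\[
\frac12E'+\|\theta\|_2^2+\|\na w\|_2^2=\int\big(\theta\,\bar u\cdot R\theta-(w\cdot\na\bar u)\cdot w-\theta\,w\cdot R\bar q+f\cdot R\theta\big)\,dx-\langle g,w\rangle .
\]
For the first term, we symmetrize the convolution that defines $\widehat{\theta R\theta}$ and use
\[
\Big|\frac{\eta}{|\eta|}+\frac{\xi-\eta}{|\xi-\eta|}\Big|\le2\min\Big\{1,\frac{|\xi|}{|\eta|}\Big\}\le2\,\frac{|\xi|^{1/2}}{|\eta|^{1/2}} .
\]
This gives $|\widehat{\theta R\theta}(\xi)|\le C|\xi|^{1/2}\|\theta\|_2\|\La^{-1/2}\theta\|_2$, so the first term is at most $C\|\bar u\|_{H^2}\|\theta\|_2\|\La^{-1/2}\theta\|_2$. By Ladyzhenskaya's inequality, the other terms are bounded by
\[
C\|\na\bar u\|_2\|w\|_2\|\na w\|_2+C\|\bar q\|_4\|\theta\|_2\|w\|_2^{1/2}\|\na w\|_2^{1/2}+\|f\|_2\|\theta\|_2+\|g\|_{H^{-1}}\|w\|_{H^1}.
\]
Young's inequality now gives
\[
E'+\|\theta\|_2^2\le C\big(1+\|\bar u\|_{H^2}^2+\|\bar q\|_4^4\big)E+C\|f\|_2^2+C\|g\|_{H^{-1}}^2,
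\]
and Gronwall's inequality completes the proof.
\end{proof}

\end{document}
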